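# Solvable evaporating 2D black holes for an arbitrary dilaton potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that around any family of non-degenerate black holes, 2D dilaton gravity with conformal matter and the Polyakov term equals the BPP model plus local terms quadratic in the CGHS field equations. The field redefinition is invertible, preserves the light cones and is smooth across the horizon. Subtracting those terms gives, for an arbitrary potential, an exactly solvable model with a conformal extra symmetry and unchanged equilibrium black holes. We solve the removal of the thermal bath and obtain the Stefan–Boltzmann law, with a closed-form metric in the Schwarzschild case.

## 1. INTRODUCTION

Much of what is known exactly about black hole evaporation comes from the CGHS model [1]. Russo, Susskind and Thorlacius (RST) [2] and Bose, Parker and Peleg (BPP) [3] made it solvable at one loop with counterterms that protect an extra symmetry. The mechanism extends to exponential potentials [4,5], and potentials with two exponentials are also integrable [6]. These families are narrow, and in the asymptotically flat models of RST type the temperature is independent of the mass [7]. Analytic work on the Schwarzschild case has used an operator treatment of null dust [8] or perturbation theory [9].

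Cruz, Navarro-Salas, Navarro and Talavera [5] found extra symmetries for an arbitrary potential $V$, later enlarged in [10], and coupled matter to a metric invariant under one of them. Their construction has three drawbacks. It contains inverse powers of $(\nabla\phi)^2$, so it is singular on the horizon. The invariant metric is not conformal to the physical one. Finally, that metric forgets the potential. On the black hole with $(\nabla\phi)^2=\int^\phi V-m$ it equals $-(4\lambda^2\phi-m)dt^2+d\phi^2/(4\lambda^2\phi-m)$, whose surface gravity is $2\lambda^2$ for every $V$ and $m$. Thermal bath removal was studied there only for the BPP-RST and exponential models.

Here we remove these three drawbacks. Section 2 introduces a conformal change of variables that is regular on the horizon. Section 3 uses it to build an explicit solvable model for any potential $\mathcal V(\phi,(\nabla\phi)^2)$. Section 4 proves the main identity: the ordinary Polyakov model differs from the BPP model only by terms quadratic in the CGHS equations, to all orders in the number of matter fields. Sections 5 and 6 treat the evaporation. As in [2,3], solvability requires counterterms, and we do not solve the unmodified theory exactly.

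Two ideas are borrowed. Cavaglià [11] wrote the vacuum action as a sigma model for the dilaton and the mass. The local equivalence of matterless dilaton gravities is known from Poisson sigma models [12,13]. What we add is a map that carries minimally coupled matter and its anomaly, together with the exact remainder.

## 2. A CONFORMAL CHANGE OF VARIABLES

We take $N$ scalars $f_i$, with action $S_f=-\frac1{4\pi}\int d^2x\sqrt{-g}\sum_i(\nabla f_i)^2$, and write the Polyakov term in local form,

$$S_P[g]=\frac{k}{2\pi}\int d^2x\sqrt{-g}\,\big[\psi R-(\nabla\psi)^2\big],\qquad k=\frac N{12}. \tag{1}$$

Boundary terms are dropped throughout, and $\simeq$ means equality up to a divergence. For $g=e^{2\sigma}\bar g$ and $\psi=\bar\psi+\sigma$,

$$S_P[g]=S_P[\bar g]+\frac{k}{2\pi}\int d^2x\sqrt{-\bar g}\,\big[\sigma\bar R+(\bar\nabla\sigma)^2\big]. \tag{2}$$

The BPP model, in units $\lambda=1$, is

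$$S_{BPP}=S_{CGHS}+S_f+S_P[\bar g],\qquad S_{CGHS}=\frac1{2\pi}\int d^2x\sqrt{-\bar g}\,(\chi\bar R+4). \tag{3}$$

Define

$$y=\tfrac14(\bar\nabla\chi)^2,\qquad s=\chi-y,\qquad E_{\mu\nu}=\bar\nabla_\mu\bar\nabla_\nu\chi-2\bar g_{\mu\nu}. \tag{4}$$

Then, identically,

$$\bar\nabla_\mu s=-\tfrac12E_{\mu\nu}\bar\nabla^\nu\chi. \tag{5}$$

The equations of $S_{CGHS}$ are $E_{\mu\nu}=0=\bar R$. Their solutions are

$$\bar g=-dx^+dx^-,\qquad y=-x^+x^-,\qquad s=\text{const}. \tag{6}$$

Let $F(y,s)$ and $\Sigma(y,s)$ be smooth functions on an open set $\mathcal D$ containing a segment of the line $y=0$. A prime will denote $\partial_y$ at fixed $s$, and a subscript $s$ will denote $\partial_s$ at fixed $y$. A dot is the $s$-derivative at fixed $\chi$, so $\dot F=F_s-F'$. We call the pair *admissible* if

- $F'>0$;
- $\dot F=0$ at $y=0$;
- $(y,s)\mapsto(F,\,4yF'^2e^{-2\Sigma})$ is a diffeomorphism onto its image.

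By the second condition $b=\dot F/(yF')$ is smooth, and

$$dF=F'\,(d\chi+yb\,ds). \tag{7}$$

With $w=\bar\nabla\chi\cdot\bar\nabla s$, the change of variables is

$$\phi=F,\qquad g=e^{2\Sigma}\Lambda\,\bar g,\qquad \Lambda=1+\tfrac12bw+\tfrac14yb^2(\bar\nabla s)^2. \tag{8}$$

We consider fields with $(y,s)\in\mathcal D$ and $\Lambda>0$.

This map has a local inverse. Equation (7) gives $(\bar\nabla\phi)^2=4yF'^2\Lambda$, that is, $(\nabla\phi)^2=4yF'^2e^{-2\Sigma}$. By the third condition, $y$, $s$ and $\chi=y+s$ are therefore functions of $\phi$ and $(\nabla\phi)^2$. The metric is recovered from

$$\bar g=\Big[e^{-2\Sigma}-\frac{b}{2F'}\nabla\phi\cdot\nabla s+\frac14yb^2(\nabla s)^2\Big]g. \tag{9}$$

Indeed, substituting (7) in either direction shows that the bracket times $e^{2\Sigma}\Lambda$ equals one. Neither (8) nor (9) is singular on the apparent horizon $y=0$. Both preserve the conformal class, so $S_f$ is unchanged.

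We shall also need the 2D identity

$$R=\nabla_\mu\Big[\frac{\nabla^\mu(\nabla\phi)^2-2\,\Box\phi\,\nabla^\mu\phi}{(\nabla\phi)^2}\Big], \tag{10}$$

valid for any metric and any scalar wherever $(\nabla\phi)^2\neq0$. To check it, let $\delta=\det(\nabla^\mu\nabla_\nu\phi)$. By Bochner's formula, differentiating the numerator gives $R-4\delta/(\nabla\phi)^2$. By the Cayley–Hamilton theorem, differentiating the denominator gives $4\delta/(\nabla\phi)^2$.

## 3. EXTRA SYMMETRY OF THE GENERIC MODEL

Consider the generalized dilaton gravity [14]

$$S_0=\frac1{2\pi}\int d^2x\sqrt{-g}\,\big[\phi R+\mathcal V(\phi,(\nabla\phi)^2)\big], \tag{11}$$

with $\mathcal V$ smooth and $\mathcal V(s,0)>0$ for $s$ in an open interval $I$. The last condition says that the horizons at $\phi=s$ are non-degenerate. We show that $S_0$ is the CGHS action plus a single term quadratic in $\nabla s$.

Let $Y(\phi,s)$ solve

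$$\partial_\phi Y=\mathcal V(\phi,Y),\qquad Y(s,s)=0, \tag{12}$$

on the largest interval around $\phi=s$ where it exists and has no other zero. There $\hat Y=Y/(\phi-s)$ is smooth and positive. The derivative $\partial_sY$ at fixed $\phi$ is negative, because it solves a homogeneous linear equation with initial value $-\mathcal V(s,0)$. A solution of (12) can cross zero only once in $I$. Hence $(\phi,s)\mapsto(\phi,Y)$ is a diffeomorphism. Put

$$y=(\phi-s)\exp\Big[-\int_s^\phi du\;\partial_s\log\hat Y(u,s)\Big]. \tag{13}$$

Then $\partial_\phi y=-y\,\partial_sY/Y>0$, so (13) can be inverted to give $\phi=F(y,s)=s+y+O(y^2)$. Define $e^{2\Sigma}=4yF'^2/Y$. The pair $(F,\Sigma)$ is admissible, and (8) gives $(\nabla\phi)^2=Y(\phi,s)$.

For $y\ne0$ we integrate by parts with (10) and use $dY=\mathcal V\,d\phi+\partial_sY\,ds$:

$$\phi R+\mathcal V\simeq-\frac{\partial_sY}{Y}\nabla\phi\cdot\nabla s=\frac{\nabla\phi\cdot\nabla s}{yF'}=\frac{\nabla\chi\cdot\nabla s}{y}+b(\nabla s)^2. \tag{14}$$

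The same computation for $\mathcal V=4$ gives $\chi\bar R+4\simeq\bar\nabla\chi\cdot\bar\nabla s/y$. Multiplied by their volume elements, these expressions are Weyl invariant. Therefore

$$S_0[g,\phi]=S_{CGHS}[\bar g,\chi]+\frac1{2\pi}\int d^2x\sqrt{-g}\;b\,(\nabla s)^2. \tag{15}$$

Both sides have smooth Lagrangians, so their Euler–Lagrange expressions agree at $y=0$ as well, by continuity.

By (5), the last term in (15) is stationary on the solutions (6). Their images,
$$g=-e^{2\Sigma}dx^+dx^-,\qquad \phi=F(-x^+x^-,s),$$
are thus the black holes of (11) in Kruskal coordinates.

Our first model is

$$S_{\rm I}=S_0-\frac1{2\pi}\int d^2x\sqrt{-g}\;b\,(\nabla s)^2+S_f+S_P[\bar g]=S_{BPP}[\bar g,\chi]. \tag{16}$$

By (9) it is a local covariant action for $g$, $\phi$ and minimally coupled matter. By (2) its quantum part is $S_P[g]$ plus a local counterterm. The higher derivatives add no degrees of freedom, because the map to (3) is invertible. Every classical black hole of (11) with $s\in I$ is an exact equilibrium solution, with its classical temperature. For $\mathcal V=4$ we have $b=\Sigma=0$ and recover the BPP model.

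The shift $\delta\chi=\alpha$ at fixed $\bar g$, $\bar\psi$ and $f_i$ changes (3) by a total derivative. It moves $s$ at fixed $y$, so in the physical variables it reads

$$\delta\phi=\alpha F_s,\qquad \delta g_{\mu\nu}=\alpha\big(2\Sigma_s+\Lambda_s/\Lambda\big)g_{\mu\nu}, \tag{17}$$

where $\Lambda_s$ differentiates only the coefficient $b$ in (8). This extra symmetry is conformal, exists for every potential, and is regular on the horizon. It lies outside the classification of [4], which concerns point transformations of two-derivative actions. The associated free-field equation $\bar R=0$ becomes

$$R+\Box\,(2\Sigma+\log\Lambda)=0, \tag{18}$$

and it holds in the presence of matter and back-reaction.

## 4. EXTRA SYMMETRY WITHOUT ONE-LOOP COUNTERTERMS

The counterterm in (16) cancels the back-reaction of the equilibrium radiation. We now keep that back-reaction exactly. Take the ordinary semiclassical action

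$$S=\frac1{2\pi}\int d^2x\sqrt{-g}\,\big[\phi R+Z(\phi)(\nabla\phi)^2+V(\phi)\big]+S_f+S_P[g]. \tag{19}$$

Assume that, on a compact interval of horizon values of $\phi$, we have $kZ\neq1$ and

$$p(\phi)=\frac{2V-k\,dV/d\phi}{8(1-kZ)}>0. \tag{20}$$

For small $k$ this follows from $V>0$. We prove the following statement.

*There is an admissible pair $(F,\Sigma)$ for which $S=S_{BPP}+S_2$, where $S_2$ is local and at least quadratic in $E_{\mu\nu}$, $\bar R$ and their derivatives.*

Set $g=e^{2\sigma}\bar g$ and $X=(\phi,\sigma)$, and define
$$G=\phi+k\sigma,\qquad U=e^{2\sigma}V,\qquad \gamma=Z\,d\phi^2+2\,d\phi\,d\sigma+k\,d\sigma^2 .$$
The metric $\gamma$ is non-degenerate because $kZ\ne1$. From (2),

$$S-S_{BPP}=\frac1{2\pi}\int d^2x\sqrt{-\bar g}\;\mathcal L,\qquad \mathcal L=(G-\chi)\bar R+\gamma(\bar\nabla X,\bar\nabla X)+U-4. \tag{21}$$

We first construct the equilibrium (Hartle–Hawking) solutions of (19). They have $\bar g=-dx^+dx^-$, $\bar\psi=f_i=0$ and $X=X(y)$, with $y=-x^+x^-$. The equation for $X$ is

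$$8\,D_y(yX')=\operatorname{grad}_\gamma U, \tag{22}$$

where $D_y$ is the covariant derivative of $\gamma$ along the curve.

In coordinates, (22) has the form $(yX')'=\mathcal F(X,X',y)$, with $X'$ entering only through terms $yX'X'$. For a regular solution this means that $X'(y)$ is the average of $\mathcal F$ over $[0,y]$. For small $|y|$ this integral equation is a contraction. So each $X(0)$ determines one regular solution, smooth in $y$, $X(0)$ and $k$. Evaluating (22) at $y=0$ gives $\phi'=e^{2\sigma}p$.

The $\sigma$-component of (22) is $U=4(yG')'$. Contracting (22) with $yX'$ then gives
$$4\big(y^2\gamma(X',X')\big)'=yU'=4(y^2G'')'.$$
Regularity at $y=0$ fixes the integration constant, so

$$U=4(yG')',\qquad G''=\gamma(X',X'). \tag{23}$$

The second equation is the constraint, so these curves solve all the equations of (19).

The value $\sigma(0)$ only rescales the coordinates, and we choose it as follows. Let $n(\phi)$ solve

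$$\frac k2\frac{dn}{d\phi}+n=\frac1p, \tag{24}$$

with any positive initial value at the left end of the interval. Then $n>0$ throughout. Take $X(0)=(\phi_h,\frac12\log n(\phi_h))$ and label the solution by $s=\phi_h+\frac k2\log n(\phi_h)$. Equation (24) gives $d\phi_h/ds=np>0$. Writing the family as $X=(F,\Sigma)(y,s)$, we have

$$G(0,s)=s,\qquad F_s(0,s)=np=F'(0,s). \tag{25}$$

On $y=0$ the map $(y,s)\mapsto(F,4yF'^2e^{-2\Sigma})$ is injective and has Jacobian $-4F'^3e^{-2\Sigma}\ne0$. The pair is therefore admissible on a neighbourhood $\mathcal D$ of that segment.

This neighbourhood is large when $k$ is small. Start (24) from $n=1/p$. As $k\to0$, $n$ tends to $4/V$ with all its derivatives away from the left end, so $(F,\Sigma)$ tends to the pair of Section 3. Any compact subset of the classical domain is then contained in $\mathcal D$ for small enough $k$.

We now evaluate (21) off shell, first with $X=(F,\Sigma)$, that is, omitting the factor $\Lambda$. Let $H=G-\chi$ and $\varepsilon=E^\mu{}_\mu=\bar\Box\chi-4$. Applied to $(\bar g,\chi)$, identity (10) reads

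$$\bar R=-\bar\nabla\cdot\Big[\frac{(1+\varepsilon/2)\bar\nabla\chi+\bar\nabla s}{y}\Big].$$

By (25), $H/y$ is smooth, so we may integrate $H\bar R$ by parts across the horizon. With $dH=H'd\chi+\dot G\,ds$ this gives

$$H\bar R\simeq4H'+2\varepsilon H'+\frac{G_s-1}{y}\,w+\dot G\,\frac{(\bar\nabla s)^2+\varepsilon w/2}{y}. \tag{26}$$

By (5) and the Cayley–Hamilton theorem, the last fraction equals $-\det E^\mu{}_\nu$. A second integration by parts gives
$$2\varepsilon H'\simeq-8H'-8yG''-2\dot G'w .$$
We also have $\bar\nabla X=X'\bar\nabla\chi+\dot X\bar\nabla s$. Collecting terms,

$$\mathcal L\simeq P+Qw-\dot G\det E+\gamma(\dot X,\dot X)(\bar\nabla s)^2, \tag{27}$$

where

$$P=U-4(yG')'-4y\big[G''-\gamma(X',X')\big],\qquad Q=\frac{G_s-1}{y}-2\dot G'+2\gamma(X',\dot X).$$

The term $P$ vanishes by (23). The second equation in (23) also gives
$$yQ=G_s-1-2yG_s'+2y\,\gamma(X',X_s).$$
We differentiate this using (22), (23) and $D_yX_s=D_sX'$:

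$$(yQ)'=G_s'-\tfrac12U_s+\tfrac14U_s+yG_s''=\partial_s\big[(yG')'-\tfrac14U\big]=0. \tag{28}$$

Since $G_s=1$ at $y=0$, it follows that $Q=0$.

Finally we restore $\Lambda$ by setting $\sigma=\Sigma+l$, with $l=\frac12\log\Lambda$. From here on $X$, $G$ and $U$ keep their values on $(F,\Sigma)$. The shift adds
$$kl\bar R+2\bar\nabla l\cdot\bar\nabla G+k(\bar\nabla l)^2+U(\Lambda-1)$$
to $\mathcal L$. One more integration by parts yields

$$\boxed{\,S=S_{BPP}+S_2\,} \tag{29}$$

with

$$\begin{aligned}S_2=\frac1{2\pi}\int d^2x\sqrt{-\bar g}\,\Big[&\gamma(\dot X,\dot X)(\bar\nabla s)^2-\dot G\det E+kl\bar R+k(\bar\nabla l)^2\\&-2l\,(\bar\Box G-U)+U(\Lambda-1-2l)\Big].\end{aligned} \tag{30}$$

By (5) and (8), both $\bar\nabla s$ and $l$ vanish with $E_{\mu\nu}$. So does

$$\bar\Box G-U=G'\varepsilon+\dot G\,\bar\Box s+2\dot G'w+\ddot G\,(\bar\nabla s)^2,$$

where we used (23). Also $\Lambda-1-2l=O(l^2)$. Every term of (30) is therefore at least quadratic, which completes the proof.

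Our second model is

$$S_{\rm II}=S-S_2=S_{BPP}[\bar g,\chi]. \tag{31}$$

It is local in the physical fields and has the symmetry (17) and the free field (18). Its equilibrium black holes are those of the unmodified action (19), to all orders in $k$. If $F$ and $\Sigma$ depend only on $\chi$, as can be arranged in the RST and BPP models, then $S_2=0$.

The subtraction does not change the one-loop dynamics, in the following sense. Let $\Phi=(\bar g,\chi)$, let $\mathcal E=\delta S_{CGHS}/\delta\Phi$, and let $\mathcal H$ be the Hessian of $S_{CGHS}$. We can write $S_2=\frac12\int\mathcal E\cdot K\mathcal E+O(\mathcal E^3)$, with $K$ a symmetric differential operator. On solutions of (31), $\mathcal E$ is of first order in $k$ and in the matter flux. To that order, the local shift $\Phi\to\Phi-K\mathcal E$ changes $\delta S_{BPP}/\delta\Phi$ by $-\mathcal HK\mathcal E$, which cancels $\delta S_2/\delta\Phi$. The shifted fields thus obey the gravitational equations of (19) up to second-order terms.

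## 5. THERMAL BATH REMOVAL FOR AN ARBITRARY POTENTIAL

We treat $S_{\rm I}$ and $S_{\rm II}$ together. Since $\bar R=0$, we may take $\bar g=-dx^+dx^-$. The fields $f_i$ and $\bar\psi$ are free, and

$$\partial_+\partial_-\chi=-1,\qquad \partial_\pm^2\chi=a_\pm(x^\pm)\equiv-\tfrac12\sum_i(\partial_\pm f_i)^2+k\,t_\pm. \tag{32}$$

Here $t_\pm=-\partial_\pm^2\bar\psi-(\partial_\pm\bar\psi)^2$. In the vacuum of null coordinates $\zeta^\pm$ it equals half the Schwarzian derivative $\{\zeta^\pm,x^\pm\}$.

Equations (32) give $\chi$ by quadratures. Then $y=-\partial_+\chi\,\partial_-\chi$ and $\partial_\pm s=a_\pm\partial_\mp\chi$, and $\Lambda$ factorizes. The general solution is

$$\phi=F(y,s),\qquad g=-e^{2\Sigma}\big[1-b\,a_+(\partial_-\chi)^2\big]\big[1-b\,a_-(\partial_+\chi)^2\big]\,dx^+dx^-. \tag{33}$$

We start in equilibrium, with $a_\pm=0$ and $s=s_0$. Following [5,15], we switch to $t_+=1/(2x^+)^2$ for $x^+>x_0^+$ and keep $t_-=0$. This is the ingoing vacuum of $\tau=\log(x^+/x_0^+)$. With $\Delta=-k/4x_0^+$, the solution for $\tau>0$ is

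$$y=-x^+(x^-+\Delta)-\frac k4,\qquad s=s_0-\frac k4\tau,\qquad \Lambda=1-\frac k4\,b(y,s). \tag{34}$$

The sudden switch makes $\Lambda$ jump at $\tau=0$. A smooth $t_+$ gives a smooth metric through (33).

From (34) we get $\bar g=d\tau\,d\chi-y\,d\tau^2$, and from (7) we get $d\chi=d\phi/F'+\frac k4yb\,d\tau$. Hence

$$g=e^{2\Sigma}\Big[-\Lambda^2y\,d\tau^2+\frac{\Lambda}{F'}\,d\tau\,d\phi\Big]. \tag{35}$$

The equilibrium metric is the same expression with $s$ constant and $\Lambda=1$, and there $\partial_\tau$ has unit surface gravity. Choose any normalization of the Killing time $v$, and let $T(s)$ be the corresponding Hawking temperature, so that $d\tau=2\pi T\,dv$. Write the equilibrium metric as $-\xi(\phi,s)\,dv^2+2h(\phi,s)\,dv\,d\phi$. The exact evaporating solution is then

$$g=-\Lambda^2\xi\,dv^2+2\Lambda h\,dv\,d\phi,\qquad \frac{ds}{dv}=-\frac{\pi N}{24}\,T(s). \tag{36}$$

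Its apparent horizon is $y=0$, at $\phi=F(0,s(v))$.

In the model $S_{\rm I}$, $2s$ is the Bekenstein–Hawking entropy and the classical mass obeys $dM=2T\,ds$. Therefore

$$\frac{dM}{dv}=-\frac{\pi N}{12}\,T(M)^2. \tag{37}$$

This is the 2D Stefan–Boltzmann law, with the mass-dependent temperature of the original theory. In $S_{\rm II}$, (36) holds with the temperature of the back-reacted equilibrium solution.

The matter fields carry the corresponding flux. Consider an observer at fixed $\phi$ outside the horizon, with proper time $t$. Normalize $\xi=1$ at that position, so that $T$ is the local temperature and $d\tau/dt=2\pi T/\Lambda$. Along the worldline, $dy/d\tau=\frac k4(1+yb)$ and $x^-+\Delta\propto e^{-\eta}$, where $\eta=\tau-\log(y+k/4)$. Thus $d\eta/dt=2\pi T\,y/(y+k/4)$. The fluxes, normal ordered with respect to $t$, are

$$T^{\rm in}=-\frac N{24\pi}\{\tau,t\},\qquad T^{\rm out}=-\frac N{24\pi}\{x^-,t\}=\frac{\pi N}{12}\frac{T^2}{(1+k/4y)^2}-\frac N{24\pi}\{\eta,t\}. \tag{38}$$

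Both $d\tau/dt$ and $d\eta/dt$ depend on $t$ only through $s$, and $ds/dt=O(k)$. Hence $\{\tau,t\}$ and $\{\eta,t\}$ are $O(k^2)$. The observer sees thermal outgoing radiation at leading order. The residual incoming flux need not vanish, but it is smaller by a factor $O(k^2)$.

## 6. THERMAL BATH REMOVAL IN THE EXPONENTIAL AND SCHWARZSCHILD MODELS

For $S_{\rm I}$ the formulas are explicit. Equation (7) gives $b=-(1+\partial_sy)/y$, where the derivative of (13) is taken at fixed $\phi$.

For $\mathcal V=4\lambda^2e^{\beta\phi}$ with $\beta>0$ and $\lambda^2>0$, we find $y=(1-e^{-\beta(\phi-s)})/\beta$ and $b=-\beta$. So $\Lambda=1+N\beta/48$ is constant, and (36) is a Vaidya metric valid for all $\phi$ and all $v>0$. Normalizing $\xi=(\nabla\phi)^2$ gives $T=\beta M/2$ and

$$\frac1{M(v)}=\frac1{M_0}+\frac{\pi N\beta^2}{48}\,v. \tag{39}$$

The mass tends to zero in infinite time. The counterterms here differ from those of [5], and neither a shock wave nor the limit $N\beta\gg1$ is needed.

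Spherically reduced Einstein gravity corresponds to

$$\phi=\frac{\pi r^2}{2G_N},\qquad \mathcal V=\frac{(\nabla\phi)^2}{2\phi}+\frac\pi{G_N}.$$

Let $r_h=2G_NM$, $s=\pi r_h^2/2G_N$ and $z=r/r_h$. Then $Y=(\pi r/G_N)^2(1-1/z)$, and (13) gives

$$y=2s\,(z-1)\,e^{z-1},\qquad b=\frac{B(z)}{2s},\qquad B(z)=z-1+\frac{1-e^{1-z}}{z-1}. \tag{40}$$

With $T=1/8\pi G_NM$, equations (36) and (37) become

$$g=-\Lambda^2\Big(1-\frac{2G_NM(v)}r\Big)dv^2+2\Lambda\,dv\,dr, \tag{41}$$

$$\Lambda=1-\frac{NG_N}{48\pi r_h^2}\,B(z),\qquad M(v)^3=M_0^3-\frac{N\,v}{256\pi G_N^2}. \tag{42}$$

This is an exact evaporating Schwarzschild solution of the local covariant action (16).

Since $B(z)\le\max(1,z)$ for $z>0$, the solution is regular for all $r>0$ with

$$\max(r,r_h)<\frac{48\pi r_h^3}{NG_N}. \tag{43}$$

It therefore covers the horizon and the interior until $r_h^2=NG_N/48\pi$. For a large black hole it extends outwards to $3/2$ times the remaining lifetime. At that radius a bath of energy density $\pi NT^2/6$ would weigh as much as the black hole. Just beyond it $\Lambda$ reaches zero, so in this model the solution describes neither null infinity nor the Planckian end point.

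## REFERENCES

1. C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. D45 (1992) R1005.
2. J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D46 (1992) 3444.
3. S. Bose, L. Parker and Y. Peleg, Phys. Rev. D52 (1995) 3512.
4. Y. Kazama, Y. Satoh and A. Tsuchiya, Phys. Rev. D51 (1995) 4265.
5. J. Cruz, J. Navarro-Salas, M. Navarro and C. F. Talavera, *Symmetries and solvable models for evaporating 2D black holes* (1997); *Conformal and nonconformal symmetries in 2D dilaton gravity*, hep-th/9606097.
6. A. T. Filippov, *Integrable 1+1 dimensional gravity models*, gr-qc/9612058; J. Cruz, A. Fabbri, D. J. Navarro and J. Navarro-Salas, *Integrable models and degenerate horizons in two-dimensional gravity*, hep-th/9906187.
7. O. B. Zaslavskii, *Exactly solvable models of two-dimensional dilaton gravity and quantum eternal black holes*, hep-th/9804089.
8. J. Cruz, A. Miković and J. Navarro-Salas, *A quantum model of Schwarzschild black hole evaporation*, hep-th/9611219.
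9. S. Đorđević and V. Radovanović, *Collapse scenario and final state of evaporation for Schwarzschild black hole in dimensionally reduced model of dilaton gravity*, arXiv:2506.09946.
10. M. Navarro, *Generalized symmetries and invariant matter couplings in two-dimensional dilaton gravity*, gr-qc/9702040.
11. M. Cavaglià, *Geometrodynamical formulation of two-dimensional dilaton gravity*, hep-th/9811059.
12. T. Strobl, *Gravity in two spacetime dimensions*, hep-th/0011240.
13. F. Ecker, D. Grumiller, C. Valcárcel and D. Vassilevich, *Equivalences between 2D dilaton gravities, their asymptotic symmetries, and their holographic duals*, JHEP (2023).
14. D. Grumiller, R. Ruzziconi and C. Zwikel, *Generalized dilaton gravity in 2d*, arXiv:2109.03266.
15. J. Cruz and J. Navarro-Salas, Phys. Lett. B387 (1996) 51.
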